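\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cpre}{\operatorname{column-preimm}}
\newcommand{\cimm}{\operatorname{column-imm}}
\newcommand{\cdet}{\operatorname{column-det}}

\begin{document}
\title[Higher Capelli identities on the tensor algebra]
{A short proof of the higher Capelli identities \\ on the tensor algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Itoh's higher Capelli identities on the extended
tensor algebra, for both the quantum immanants and the quantum preimmanants.
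When the two sides are evaluated on a tensor, the right hand side is a part of
the expansion of the left hand side. The remaining terms cancel in pairs by
the multiplication rule for matrix units. No commutation relation between
multiplications and derivations is needed.
\end{abstract}
\maketitle

\section*{Introduction}

For a vector space $W$, Itoh \cite{I} defined the extension
$$
   \bar{T}(W) = \bigoplus_{m \geq 0} W^{\otimes m} \otimes_{\C S_m} \C S_{\infty}
$$
of the tensor algebra, on which vectors act by multiplications and covectors
by derivations. His paper culminates in the higher Capelli identities for
$W = \C^n \otimes \C^{n'}$ (Theorems~9.3 and 9.4 of \cite{I}). These express
the action of the quantum immanants and preimmanants through the two kinds of
operators, and they contain the other Capelli type identities of that paper.
The purpose of this note is to reprove them in full
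(Theorem~\ref{thm:main}).

The model for the proof is the count $m(m-1)\cdots(m-p+1)$ of the ways to
choose $p$ distinct positions out of $m$ in succession. On a tensor of degree
$m$, a product of $p$ multiplications and $p$ derivations is a sum over such
choices (Lemma~\ref{lem:positions}). A product of $p$ generators $E_{ij}$ of
$\gl_n$ is a sum over all choices, repetitions included. The $r$th choice can
repeat an earlier one in $r-1$ ways, and the $r-1$ transpositions in the $r$th
Jucys--Murphy element cancel these repetitions one for one
(Proposition~\ref{prop:cancel}).

Let us compare this with earlier work. The only proof on $\bar{T}(W)$ that we
know of is the original one. It rests on an analogue of the canonical
commutation relations, a second algebra $\bar{T}(V,V^*)$ of formal variables,
pairings with values in $\C S_{\infty}$, and exchange relations for generating
elements (Sections~2, 5, 7 and 8 of \cite{I}). None of these is used below.

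For ordinary differential operators the identities are due to Okounkov
\cite{O1}, \cite{O2}; see also Nazarov \cite{N} and the earlier identity of
Williamson \cite{W}. The simplest known proof in that case is Molev's
induction \cite{M}. It moves variables past derivatives by the Weyl relations,
and removes the resulting terms using the branching of Young's basis and the
spectrum of the Jucys--Murphy elements. Later formulations avoid Young's
basis. One has coefficients in $\C S_p$ (Jing, Liu and Zhang \cite{JLZ}), and
another is a universal matrix identity (Zaitsev \cite{Z}; see also \cite{KM}).
They still rest on the Weyl relations, which fail on $\bar{T}(W)$.

The present proof removes the step common to these calculations, namely normal
ordering. A multiplication is never moved past a derivation, and the only
relation needed for the cancellation is $e_{ij}e_{kl} = \delta_{jk}e_{il}$.
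The cancellation takes one paragraph and treats tensors and polynomials at
once. For polynomials alone Molev's induction is also brief, so the gain there
lies in the ingredients more than in the length.

Several ideas are borrowed. Cancelling at the first irregular factor, by
multiplying the permutation by a transposition, is the device of
\cite[Section~4]{O2}. There it is applied to the cluster diagrams of a Wick
expansion, weighted by matrix elements in Young's basis. Our observation is
that on tensors it applies to the plain expansion of the product, with neither
of these preparations. For determinants, a proof by a sign-reversing
involution was given by Foata and Zeilberger \cite{FZ}. The action of the
quantum immanants on $(\C^n)^{\otimes m}$ was found in \cite[Section~7]{OO} by
reduction to polynomials, whereas we argue in the opposite direction. The
markers of Section~\ref{sec:words} are a form of Capelli's auxiliary variables
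(cf.\ \cite{BT}).

Section~\ref{sec:words} describes the operators, and Section~\ref{sec:capelli}
states and proves the identities. Since \cite{I} gives several expressions for
the left hand sides, we check in Section~\ref{sec:expressions} that they all
agree. Only definitions are taken from \cite{I}.

\section{Multiplications and derivations on words}\label{sec:words}

We first rewrite the operators of \cite{I} as substitutions in words.

\subsection{}
Fix $n, n', p \geq 1$ and write $[n] = \{1,\ldots,n\}$. Let $w_{ik}$ be the
standard basis of $W = \C^n \otimes \C^{n'}$, and $w^*_{ik}$ the dual basis.
Tensor factors are numbered from the right, and permutations act on places by
$v_m \cdots v_1 \sigma = v_{\sigma(m)} \cdots v_{\sigma(1)}$. On
$\bar{T}_m(W) = W^{\otimes m} \otimes_{\C S_m} \C S_{\infty}$, the operators
attached to $v \in W$ and $v^* \in W^*$ are
\begin{align*}
   L(v)\, v_m \cdots v_1 t &= v\, v_m \cdots v_1 t, \\
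   L(v^*)\, v_m \cdots v_1 t
   &= \sum_{b=1}^m \langle v^*, v_b \rangle\,
   v_m \cdots \hat{v}_b \cdots v_1 \, (m \;\; m-1 \, \cdots \, b)\, t,
\end{align*}
where $t \in S_{\infty}$ and the hat denotes omission. We put
$Z_{ik} = L(w_{ik})$ and $Z^*_{ik} = L(w^*_{ik})$.

Take new symbols $u_1, u_2, \ldots$, called markers, and represent
$v_m \cdots v_1 t$ by the infinite word
$$
   (\cdots u_2 u_1 v_m \cdots v_1)\, t,
$$
regarded as multilinear in its $m$ vectors. The placement of the markers
records exactly the coset $S_m t$, and each coset contributes one copy of
$W^{\otimes m}$ to $\bar{T}_m(W)$. Hence $\bar{T}_m(W)$ is identified with the
span of these words. The definitions now read as follows:
\begin{itemize}
\item $L(v)$ replaces $u_1$ by $v$, and lowers the index of every other marker
by one;
\item $L(v^*)$ raises the index of every marker by one, replaces one vector
$v_b$ by $\langle v^*, v_b \rangle u_1$, and sums over $b$.
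\end{itemize}
Indeed, the cycle $(m \;\; m-1 \, \cdots \, b)$ just carries $u_1$ to the
place from which $v_b$ was removed. This description also shows that the
operators are well defined.

\subsection{}
The matrix units act on $W$ by $e_{ij} w_{lk} = \delta_{jl} w_{ik}$. For
$b \in [m]$, let $e^{(b)}_{ij}$ be the operator on $\bar{T}_m(W)$ which
applies $e_{ij}$ to the $b$th vector of a word, markers not being counted. We
call $b$ its position. Operators at different positions commute, and the
natural action of $\gl_n$ is
\begin{equation}\label{eq:nu}
   \nu(E_{ij}) = \sum_{b=1}^m e^{(b)}_{ij}.
\end{equation}
For $I = (i_1,\ldots,i_p)$ and $J = (j_1,\ldots,j_p)$ in $[n]^p$, we put
$$
   N_{I,J} = \sum_{\substack{b_1,\ldots,b_p \in [m] \\ \text{distinct}}}
   e^{(b_1)}_{i_1 j_1} \cdots e^{(b_p)}_{i_p j_p}.
$$
Write $I\sigma = (i_{\sigma(1)},\ldots,i_{\sigma(p)})$ for $\sigma \in S_p$.
The factors of each term commute, so
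\begin{equation}\label{eq:symmetry}
   N_{I\sigma, J\sigma} = N_{I,J}.
\end{equation}

\begin{lemma}\label{lem:positions}\sl
   On $\bar{T}_m(W)$, we have
   $$
      \sum_{K \in [n']^p}
      Z_{i_p k_p} \cdots Z_{i_1 k_1} Z^*_{j_1 k_1} \cdots Z^*_{j_p k_p}
      = N_{I,J}.
   $$
\end{lemma}

\begin{proof}
The derivations select $p$ vectors $v_{b_1},\ldots,v_{b_p}$ at distinct
positions in all possible ways, and replace $v_{b_a}$ by
$\langle w^*_{j_a k_a}, v_{b_a} \rangle u_a$. The multiplications then replace
$u_a$ by $w_{i_a k_a}$ and give the old markers their indices back. It remains
to note that $\sum_k \langle w^*_{jk}, v \rangle w_{ik} = e_{ij} v$.
\end{proof}

\section{Higher Capelli identities on $\bar{T}(W)$}\label{sec:capelli}

From here on, $\C S_p$ serves as a ring of coefficients. It commutes with
$U(\gl_n)$ and with all operators on $\bar{T}(W)$. The maps $\nu$ and
$\chi_{\lambda}$ (the irreducible character for $\lambda \vdash p$) are
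applied to their own tensor factors.

\subsection{}
Let $x_r = \sum_{a<r} (a \;\, r) \in \C S_p$ be the Jucys--Murphy elements,
and write $E_{ij}(z) = E_{ij} + \delta_{ij} z$. In $\C S_p \otimes U(\gl_n)$,
we consider
\begin{equation}\label{eq:row}
   G^{\circ}_{I,J} = \sum_{\sigma \in S_p} \sigma\,
   E_{i_1 j_{\sigma(1)}}(-x_1) \cdots E_{i_p j_{\sigma(p)}}(-x_p).
\end{equation}
The quantum preimmanant and the quantum immanants are
$$
   G^{\circ}_p = \frac{1}{p!} \sum_{I \in [n]^p} G^{\circ}_{I,I}, \qquad
   G^{\circ}_{\lambda} = \chi_{\lambda}(G^{\circ}_p).
$$
The other side of the identities is built from
\begin{align*}
   \cpre Z_{I^{\circ}K^{\circ}}
   &= \sum_{\sigma \in S_p} \sigma\,
   Z_{i_{\sigma(p)} k_p} \cdots Z_{i_{\sigma(1)} k_1}, \\
   \cpre^{\circ} Z^*_{IK}
   &= \sum_{\tau \in S_p} \tau^{-1}
   Z^*_{i_{\tau(1)} k_1} \cdots Z^*_{i_{\tau(p)} k_p}.
\end{align*}
Their images under $\chi_{\lambda}$ are
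$\cimm_{\lambda} Z_{I^{\circ}K^{\circ}}$ and $\cimm_{\lambda} Z^*_{IK}$.

\begin{remark}
Here $I^{\circ}$ and $K^{\circ}$ are the reversed sequences. Their entries
keep the labels $p,\ldots,1$, as in the calculations of
\cite[Sections~7.2 and 9]{I}. Relabelling them would conjugate the coefficient
$\sigma$ by the order-reversing permutation, so this convention matters for
preimmanants, though not for immanants. The matrices $Z$ and $Z^*$ are written
$X$ and $X^*$ in Theorems~9.3 and 9.4 of \cite{I}.
\end{remark}

\begin{theorem}[Itoh]\label{thm:main}\sl
   The following hold on $\bar{T}(W)$, and in particular on the tensor algebra
   $T(W)$, with sums over $I \in [n]^p$ and $K \in [n']^p$:
   \begin{align}
      \nu(G^{\circ}_p)
      &= \frac{1}{p!^2} \sum_{I,K}
      \cpre Z_{I^{\circ}K^{\circ}} \, \cpre^{\circ} Z^*_{IK},
      \label{eq:main_preimm} \\
      \nu(G^{\circ}_{\lambda})
      &= \frac{\chi_{\lambda}(1)}{p!^2} \sum_{I,K}
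      \cimm_{\lambda} Z_{I^{\circ}K^{\circ}} \, \cimm_{\lambda} Z^*_{IK}.
      \label{eq:main_imm}
   \end{align}
\end{theorem}

\subsection{}
The heart of the proof is an identity for each fixed pair $I, J$.

\begin{proposition}\label{prop:cancel}\sl
   On $\bar{T}_m(W)$, we have
   $\nu(G^{\circ}_{I,J}) = \sum_{\sigma \in S_p} \sigma N_{I, J\sigma}$.
\end{proposition}

\begin{proof}
By (\ref{eq:nu}), the $r$th factor after $\sigma$ in (\ref{eq:row}) acts as
$$
   \sum_{b=1}^m e^{(b)}_{i_r j_{\sigma(r)}}
   - \sum_{a<r} \delta_{i_r j_{\sigma(r)}} \, (a \;\, r).
$$
A term of the expanded sum is therefore given by $\sigma$ and by a choice, in
each factor, of a position or a transposition. The terms which choose $p$
distinct positions add up to $\sum_{\sigma} \sigma N_{I,J\sigma}$.

In any other term, let $r$ be the first factor which does not choose a new
position. The earlier factors have chosen distinct positions
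$b_1,\ldots,b_{r-1}$, and the $r$th chooses either $b_a$ or $(a \;\, r)$ for a
unique $a < r$. Switch between these two choices, replace $\sigma$ by
$\sigma (a \;\, r)$, and keep all other choices. This preserves $r$ and $a$,
so it divides the terms into pairs. With $b = b_a$, the members of a pair are
$$
   \sigma P\, e^{(b)}_{i_a j_{\sigma(a)}} e^{(b)}_{i_r j_{\sigma(r)}} Q
   \qquad \text{and} \qquad
   -\sigma (a \;\, r) P\, e^{(b)}_{i_a j_{\sigma(r)}}
   \delta_{i_r j_{\sigma(a)}} (a \;\, r)\, Q.
$$
Here $P$ is the product of the matrix units chosen in the other factors before
the $r$th, and $Q$ comes from the factors after the $r$th. Both are the same
in the two members, since $\sigma$ and $\sigma(a \;\, r)$ agree outside
$\{a,r\}$. The two copies of $(a \;\, r)$ multiply to $1$, and the pair adds
up to zero by $e_{ij} e_{kl} = \delta_{jk} e_{il}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\sl\ref{thm:main}}]
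We work on $\bar{T}_m(W)$ and put $F(\pi) = \sum_I N_{I, I\pi}$.
Proposition~\ref{prop:cancel} gives
\begin{equation}\label{eq:trace}
   \nu(G^{\circ}_p) = \frac{1}{p!} \sum_{\pi \in S_p} \pi F(\pi).
\end{equation}
The sum $\sum_I N_{I\sigma, I\tau}$ equals $F(\tau\sigma^{-1})$ by
(\ref{eq:symmetry}), and it equals $F(\sigma^{-1}\tau)$ by a change of the
variable $I$. Hence $F$ is a class function. As a permutation is conjugate to
its inverse, this sum is also $F(\sigma\tau^{-1})$. By
Lemma~\ref{lem:positions}, the right hand sides of (\ref{eq:main_preimm}) and
(\ref{eq:main_imm}) are thus
$$
   \frac{1}{p!^2} \sum_{\sigma,\tau} \sigma\tau^{-1} F(\sigma\tau^{-1})
   \qquad \text{and} \qquad
   \frac{\chi_{\lambda}(1)}{p!^2} \sum_{\sigma,\tau}
   \chi_{\lambda}(\sigma) \chi_{\lambda}(\tau^{-1}) F(\sigma\tau^{-1}).
$$
The first is (\ref{eq:trace}). The second is its image under $\chi_{\lambda}$,
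by the orthogonality relation
$\sum_{\sigma\tau^{-1} = \pi} \chi_{\lambda}(\sigma) \chi_{\lambda}(\tau^{-1})
= p!\, \chi_{\lambda}(\pi) / \chi_{\lambda}(1)$.
\end{proof}

\subsection{}\label{subsec:polynomials}
Erasing the markers and letting the vectors commute maps $\bar{T}(W)$ onto the
polynomial ring in the $w_{ik}$. This map intertwines $Z_{ik}$ and $Z^*_{ik}$
with $w_{ik}$ and $\partial / \partial w_{ik}$. Therefore
Theorem~\ref{thm:main} holds for these differential operators as well. The
result is Okounkov's higher Capelli identity and its preimmanant form
(Theorems~9.1 and 9.2 of \cite{I}).

\section{Other expressions of the quantum immanants}\label{sec:expressions}

Section~8.2 of \cite{I} lists two expressions for $G^{\circ}_p$, and two more
for $G^{\circ}_{\lambda}$ in terms of a standard tableau. We now deduce their
equality from Proposition~\ref{prop:cancel}, so that Theorem~\ref{thm:main}
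holds whichever is taken as the definition.

\subsection{}
Identities in $U(\gl_n)$ may be checked after applying $\nu$ with $n' = n$,
because $\nu$ is then injective. Indeed, on the quotient of
Section~\ref{subsec:polynomials} the operators $\nu(E_{ij})$ have principal
symbols $\sum_k w_{ik} \xi_{jk}$, where $\xi_{jk}$ is the symbol of
$\partial/\partial w_{jk}$. These are algebraically independent, as one sees
by putting $w_{ik} = \delta_{ik}$. So the ordered monomials in the $E_{ij}$,
which span $U(\gl_n)$, have linearly independent images.

\begin{proposition}\label{prop:central}\sl
   The element $G^{\circ}_p$ is central in $\C S_p \otimes U(\gl_n)$, and
   \begin{equation}\label{eq:column}
      G^{\circ}_{I,J} = \sum_{\sigma \in S_p}
      E_{i_{\sigma(p)} j_p}(-x_p) \cdots E_{i_{\sigma(1)} j_1}(-x_1)\,
      \sigma^{-1}.
   \end{equation}
\end{proposition}

\begin{proof}
The element (\ref{eq:trace}) commutes with $S_p$, since $F$ is a class
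function. For distinct $b_1,\ldots,b_p$, the operator
$\sum_I e^{(b_1)}_{i_1 i_{\pi(1)}} \cdots e^{(b_p)}_{i_p i_{\pi(p)}}$ permutes
the $\C^n$-components of the vectors at these positions. Hence $F(\pi)$
commutes with (\ref{eq:nu}), and $G^{\circ}_p$ is central.

The $e^{(b)}_{ij}$ generate the algebra
$\operatorname{Mat}_n(\C)^{\otimes m}$. Apply the antiautomorphism
$\sigma \mapsto \sigma^{-1}$, $e^{(b)}_{ij} \mapsto e^{(b)}_{ji}$ to
Proposition~\ref{prop:cancel} for the pair $J, I$. It fixes each $x_r$, so the
right hand side of (\ref{eq:column}) acts as
$\sum_{\sigma} \sigma^{-1} N_{I\sigma, J}$. By (\ref{eq:symmetry}), this is
$\sum_{\sigma} \sigma^{-1} N_{I, J\sigma^{-1}} = \nu(G^{\circ}_{I,J})$.
\end{proof}

\subsection{}
Let $\rho_{\lambda}$ be the irreducible representation of $S_p$ in Young's
orthogonal basis, which is indexed by the standard tableaux $T$ of shape
$\lambda$. Put $c_T(r) = j - i$ when $r$ lies in row $i$ and column $j$ of
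$T$. To translate our formulas into these terms we use the theorem of Jucys
and Murphy: $\rho_{\lambda}(x_r)$ is diagonal, with $(T,T)$ entry $c_T(r)$
(see \cite[Section~3.2]{O2}).

\begin{proposition}\sl
   For every standard tableau $T$ of shape $\lambda$, we have
   \begin{align*}
      G^{\circ}_{\lambda}
      &= \frac{\chi_{\lambda}(1)}{p!} \sum_{I,\sigma}
      \rho_{\lambda}(\sigma)_{TT}\,
      E_{i_1 i_{\sigma(1)}}(-c_T(1)) \cdots E_{i_p i_{\sigma(p)}}(-c_T(p)) \\
      &= \frac{\chi_{\lambda}(1)}{p!} \sum_{I,\sigma}
      \rho_{\lambda}(\sigma^{-1})_{TT}\,
      E_{i_{\sigma(p)} i_p}(-c_T(p)) \cdots E_{i_{\sigma(1)} i_1}(-c_T(1)).
   \end{align*}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:central} and Schur's lemma,
$G^{\circ}_{\lambda} = \chi_{\lambda}(1) \rho_{\lambda}(G^{\circ}_p)_{TT}$.
Computing this entry from (\ref{eq:row}) and from (\ref{eq:column}) gives the
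two formulas.
\end{proof}

\begin{remarks}
(1) By Proposition~\ref{prop:cancel}, $\sgn(G^{\circ}_{I,I})$ acts as
$\sum_{\sigma} \sgn(\sigma) N_{I,I\sigma}$. This is independent of the order
of $I$ and vanishes if $I$ has a repeated entry. Taking $I$ strictly
decreasing in (\ref{eq:column}), we see that $G^{\circ}_{(1^p)}$ is the
Capelli element
$$
   \sum_{j_1 < \cdots < j_p}
   \cdet \bigl( E_{JJ} + \operatorname{diag}(p-1,\ldots,1,0) \bigr).
$$
Thus the case $\lambda = (1^p)$ of (\ref{eq:main_imm}) is the Capelli identity
on the tensor algebra (Theorem~4.1 of \cite{I}).

\medskip

\noindent
(2) The automorphism $E_{ij} \mapsto -E_{ji}$ turns (\ref{eq:column}), summed
over $I = J$, into the equality $G_p = G'_p$ of \cite[Section~8.4]{I}, which
is obtained there by way of contents. The proof above needs no tableaux;
compare also \cite[Theorem~2.1]{JLZ}.
\end{remarks}

\end{document}
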